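\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Continuum limit of the Newtonian dynamics of ionic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive nonlinear piezoelectric elastodynamics from Newton's equations for a periodic three-dimensional crystal of point ions with unscreened Coulomb interaction. The motion of the ions converges at first order in the lattice spacing on every time interval on which the continuum solution is smooth and the phonons are stable. Neither the strain nor the charges are assumed to be small.
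\end{abstract}

\maketitle

\section{Introduction}

The Cauchy--Born rule \cite{BH} predicts that a crystal moves on large scales like an elastic body whose stored energy is that of the uniformly strained lattice. It has been derived from Newton's equations by \textsc{E} and \textsc{Ming} \cite{EM2}, \textsc{Ortner} and \textsc{Theil} \cite{OT}, and \textsc{Braun} \cite{Br}. These theorems require interactions of finite range or of sufficiently fast decay, so they leave out ionic crystals. This paper treats the ionic case.

Let $\ep=1/n$ and $\Lambda=\ep\Z^3/\Z^3$. Each cell $x\in\ep\Z^3$ contains $S$ ions with masses $m_\alpha>0$ and charges $q_\alpha$, where
\begin{equation}\label{neutral}
 q_1+\dots+q_S=0 .
\end{equation}
Their positions satisfy $Y_\alpha(x+k)=Y_\alpha(x)+Bk$ for $k\in\Z^3$, with a fixed matrix $B$, $\det B>0$. We describe them by $Z=(y,p)$, where
\[
 Y_\alpha=y+\ep p_\alpha,\qquad p=(p_2,\dots,p_S),\qquad p_1=0 .
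\]
For an index $\mu=(\rho,\alpha)\in\Z^3\times\{1,\dots,S\}$, put
\[
 D_\mu Z(x)=\frac{y(x+\ep\rho)-y(x)}{\ep}+p_\alpha(x+\ep\rho),\qquad DZ=(D_\mu Z)_\mu .
\]
Let $G_F$ be the mean-zero Green function of $-\Delta$ on $\R^3/F\Z^3$. The energy per cell is
\begin{equation}\label{energy}
 \E_\ep(Z)=\ep^3\sum_{x\in\Lambda}V(DZ(x))
 +\frac{\ep^4}{2}\sum_{(x,\alpha)\ne(x',\alpha')}q_\alpha q_{\alpha'}\,G_B\bigl(Y_\alpha(x)-Y_{\alpha'}(x')\bigr).
\end{equation}
The site potential $V$ is any $C^\infty$ function of finitely many of the $D_\mu Z$, defined on an open set. The powers of $\ep$ come only from the change from atomic to macroscopic units. In particular, the charges are of order one on the atomic scale.

For lattice functions we write $\jp{f,f'}=\ep^3\sum_\Lambda f\cdot f'$, with norm $\|\cdot\|$, and $\nabla_\ep$ is the forward difference gradient. Variations of $Z$ are periodic pairs $U=(u,w)$, with $w_1=0$. On the macroscopic time scale, Newton's equations are
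\begin{equation}\label{ODE}
 M_\ep\partial_t^2Z+\E_\ep'(Z)=0,\qquad
 \jp{M_\ep U,U}=\sum_\alpha m_\alpha\|u+\ep w_\alpha\|^2 ,
\end{equation}
where $M_\ep$ is symmetric and the gradient is taken with respect to $\jp{\cdot,\cdot}$.

A matrix $F$ and constant shifts $p$ form an \emph{admissible} pair if $\det F>0$, the points $F\rho+p_\alpha$ are distinct, and $(F\rho+p_\alpha)_{\rho,\alpha}$ lies in the domain of $V$. The energy of this uniform crystal is
\begin{equation}\label{W}
 W(F,p)=V\bigl((F\rho+p_\alpha)_{\rho,\alpha}\bigr)
 +\frac12\sum_{\alpha\ne\alpha'}q_\alpha q_{\alpha'}G_F(p_\alpha-p_{\alpha'})
 +\frac12\sum_\alpha q_\alpha^2\lim_{r\to0}\Bigl(G_F(r)-\frac1{4\pi|r|}\Bigr).
\end{equation}
A \emph{smooth state} is a $C^\infty$ pair $Z=(y,p)$ on $\R^3$ such that $y-Bx$ and $p$ are $\Z^3$-periodic and $(\nabla y,p)$ is admissible everywhere. Let $\Omega=\R^3/B\Z^3$, $m=\sum m_\alpha$ and $P=\sum q_\alpha p_\alpha$. The limit of \eqref{ODE} will be
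\begin{equation}\label{PDE}
\left\{\begin{aligned}
 m\,\partial_t^2y&=\dv W_F(\nabla y,p)-(\nabla^2\varphi)(y)P,\\
 0&=W_{p_\alpha}(\nabla y,p)+q_\alpha(\nabla\varphi)(y),\qquad \alpha=2,\dots,S,\\
 \Delta\varphi&=\dv\Bigl(\frac{P}{\det\nabla y}\circ y^{-1}\Bigr)\quad\text{on }\Omega .
\end{aligned}\right.
\end{equation}
This is the system of an elastic dielectric in the sense of \textsc{Toupin} \cite{To}, with the constitutive law \eqref{W}.

We use the notion of lattice stability of \cite{HO}. An admissible pair $(F,p)$ is \emph{stable} if there is $\gamma>0$ such that, with $B=F$,
\begin{equation}\label{stable}
 \jp{\E_\ep''(Fx,p)U,U}\ge\gamma\bigl(\|\nabla_\ep u\|^2+\|w\|^2\bigr)
 \qquad\text{for all $n$ and all $U$.}
\end{equation}
By Lemma \ref{lem:symbol}, this is positivity of the phonon spectrum with nonzero sound speeds. A smooth state is stable if $(\nabla y(x),p(x))$ is stable for every $x$. Such data launch solutions of the continuum system.

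\begin{thm}\label{thm:local}
Let $(y^0,p^0)$ be a smooth stable state satisfying the last two equations of \eqref{PDE}, and let $v^0$ be smooth and periodic. Then, for some $T>0$, the system \eqref{PDE} has a smooth stable solution on $[0,T]$ with $(y,p,\partial_ty)|_{t=0}=(y^0,p^0,v^0)$.
\end{thm}

We measure errors in the energy norm
\[
 \tn{U}=\|u\|+\|\nabla_\ep u\|+\|w\|+\|\partial_tu\|+\ep\|\partial_tw\|,
\]
which controls the positions, strains, shifts and velocities of all ions. Our main result is the following.

\begin{thm}\label{thm:main}
Let $Z_0$ be a smooth stable solution of \eqref{PDE} on an interval $[0,T]$ of any length. There are smooth periodic functions $Z_j=(y^{(j)},p^{(j)})$, $j\ge1$, independent of $\ep$ and with $y^{(j)}=\partial_ty^{(j)}=0$ at $t=0$, for which the following holds. Fix $K\ge1$ and put $Z^{[K]}=\sum_{j=0}^K\ep^jZ_j$. There are $c,C,\ep_0>0$ such that, if $\ep\le\ep_0$ and the initial data for \eqref{ODE} satisfy
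\begin{equation}\label{data}
 \delta:=\tn{(Z-Z^{[K]})(0)}\le c\,\ep^{3/2}/|\log\ep| ,
\end{equation}
then the solution $Z$ exists on $[0,T]$ and
\begin{equation}\label{mainest}
 \sup_{[0,T]}\tn{Z-Z^{[K]}}\le C(\delta+\ep^{K+1}),\qquad
 \sup_{[0,T]}\tn{Z-Z_0}\le C\ep .
\end{equation}
If $K\ge2$ and $\delta\le\ep^{5/2}$, the second bound also holds with the maximum over $\Lambda$ in place of $\|\cdot\|$.
\end{thm}

\begin{rem}
The potential $\varphi$ cannot be dropped. Section \ref{sec:example} gives stable crystals for which the local Cauchy--Born model with energy $W$ has the wrong acoustic tensor.
\end{rem}

\begin{rem}
A stability hypothesis is also needed. If the form in \eqref{stable} has a negative direction at a uniform equilibrium, then exponentially small errors grow to order one; see Section \ref{sec:unstable}.
\end{rem}

\begin{rem}
At $t=0$ the correctors change only the shifts and their velocities. They suppress optical vibrations of the ions within a cell. Data that omit the first corrector are in general not covered by \eqref{data}. We also do not treat crystals with surfaces.
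\end{rem}

Neutral cells interact like dipoles, with decay $|\rho|^{-3}$, and this is not summable. Estimates by absolute values therefore lose a factor $|\log\ep|$, which Gr\"onwall's inequality would turn into $\ep^{-CT}$. We avoid the loss by an Ewald splitting \cite{Ew} whose long-range part has small compact Fourier support. For this part, lattice sums equal integrals up to $O(\ep^\infty)$, and the Hessian is a pseudodifferential operator uniformly in $\ep$. A second difficulty is that the shifts have inertia $O(\ep^2)$. The usual lower-order error in G\aa rding's inequality would then allow growth at rate $1/\ep$, so it has to be removed in the shift variables.

We briefly mention further related work. The long-wave theory of ionic lattices, including the Coulomb term in the dynamical matrix, is due to \textsc{Born} and \textsc{Huang} \cite{BH} at the linear and formal level. \textsc{Blanc}, \textsc{Le Bris} and \textsc{Lions} \cite{BLL} computed limits of energies along prescribed deformations. Static Cauchy--Born theorems were proved in \cite{EM1,OT} for classical lattices and by \textsc{E} and \textsc{Lu} \cite{EL} for the Kohn--Sham model. For lattices of dipoles, the separation into a local part and a macroscopic field appears in \textsc{James} and \textsc{M\"uller} \cite{JM}; see also \cite{SS,MD}. As far as we know, Theorem \ref{thm:main} is the first convergence theorem for the nonlinear dynamics of an ionic crystal.

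Comparison with an approximate solution of high order goes back to \textsc{Strang} \cite{St}. It was used for crystals in \cite{EM2}, and for particle systems with singular sums in \cite{HL,GLL}. Our final estimate uses the relative energy method of \textsc{Dafermos} \cite{Da}.

Sections \ref{sec:cont} and \ref{sec:lattice} rewrite the two models. Sections \ref{sec:cons} and \ref{sec:stab} prove consistency and stability. The two theorems are then proved in Sections \ref{sec:local} and \ref{sec:conv}.

\section{The continuum model}\label{sec:cont}

\subsection{Variational structure}
For a smooth state, $y$ is a proper local diffeomorphism of $\R^3$, hence a global one. Its inverse has bounded gradient, so
\begin{equation}\label{bilip}
 |y(x)-y(x')|\ge c|x-x'|\qquad(x,x'\in\R^3).
\end{equation}
Define the charge density $\sigma$ on $\Omega$ by $\int_\Omega\sigma f=\int_{\T^3}P\cdot(\nabla f)(y)\ud x$. The last equation of \eqref{PDE} says that $\varphi=G_B*\sigma$ up to a constant. Put
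\[
 \E(Z)=\int_{\T^3}W(\nabla y,p)\ud x+\frac12\int_\Omega|\nabla\varphi|^2 .
\]
Its $L^2$ gradient is
\begin{equation}\label{grad}
 \E'(Z)=\bigl(-\dv W_F+(\nabla^2\varphi)(y)P,\ (W_{p_\alpha}+q_\alpha(\nabla\varphi)(y))_{\alpha\ge2}\bigr).
\end{equation}
Thus \eqref{PDE} reads $M_0\partial_t^2Z+\E'(Z)=0$, with $M_0=\operatorname{diag}(m,0)$.

\subsection{Equation in the reference configuration}
The field energy is the maximum over $f$ of $\int_\Omega(\sigma f-\frac12|\nabla f|^2)$. Changing variables gives
\[
 \E(Z)=\max_\psi\int_{\T^3}\HH(\nabla y,p,\nabla\psi)\ud x,\qquad
 \HH(F,p,e)=W(F,p)+P\cdot F^{-T}e-\tfrac12\det F\,|F^{-T}e|^2 ,
\]
with maximizer $\psi=\varphi\circ y$. In terms of $X=(\nabla y,p,\nabla\psi)$, the system \eqref{PDE} is therefore
\begin{equation}\label{Lag}
 m\,\partial_t^2y=\dv\HH_F(X),\qquad \HH_p(X)=0,\qquad \dv\HH_e(X)=0 .
\end{equation}
Likewise, if $\Xi=(\nabla u,w,\nabla\zeta)$ and $\zeta$ solves $\dv(\HH''(X)\Xi)_e=0$, then
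\begin{equation}\label{contHess}
 \E''(Z)U=\bigl(-\dv(\HH''(X)\Xi)_F,\ (\HH''(X)\Xi)_p\bigr).
\end{equation}

\section{The lattice model}\label{sec:lattice}

\subsection{Splitting of the energy}
All matrices $F$ below lie in a fixed bounded set. Choose $\kappa>0$ so that
\begin{equation}\label{kappa}
 |F^T\xi|\le1\quad\text{whenever }|\xi|\le\kappa .
\end{equation}
Let $\chi\ge0$ be smooth and radial, supported in $|\xi|\le\kappa$, and equal to one near $0$. Let $g$ be the inverse Fourier transform on $\R^3$ of $(1-\chi(\xi))/|\xi|^2$. Then $g-(4\pi|\cdot|)^{-1}$ is smooth, and $g$ decays rapidly at infinity with all its derivatives. Write $\Omega^*=2\pi B^{-T}\Z^3$. Comparing Fourier coefficients gives
\[
 G_B(z)=\frac1\ep\sum_{k\in\Z^3}g\Bigl(\frac{z+Bk}{\ep}\Bigr)+G^\ep(z),\qquad
 G^\ep(z)=\frac1{|\Omega|}\sum_{\xi\in\Omega^*\setminus\{0\}}\frac{\chi(\ep\xi)}{|\xi|^2}e^{i\xi\cdot z}.
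\]
The interaction of an ion with its own periodic images is constant, and so are the diagonal terms $G^\ep(0)$. Up to a constant, therefore, $\E_\ep=\E^s_\ep+\E^l_\ep$, where
\begin{align}
 \E^s_\ep&=\ep^3\sum_{x\in\Lambda}\Phi(DZ(x)),&
 \Phi(r)&=V(r)+\frac12\sum_{\alpha}\sum_{(\rho,\alpha')\ne(0,\alpha)}q_\alpha q_{\alpha'}\,g(r_{\rho,\alpha'}-r_{0,\alpha}),\label{Es}\\
 \E^l_\ep&=\frac12\int_\Omega(G^\ep*\sigma_\ep)\ud\sigma_\ep,&
 \sigma_\ep&=\ep^2\sum_{x\in\Lambda}\sum_\alpha q_\alpha\delta_{Y_\alpha(x)} .\label{El}
\end{align}
By \eqref{kappa}, $\chi$ vanishes on $2\pi F^{-T}\Z^3\setminus\{0\}$. Hence $G_F=\sum_\rho g(\cdot+F\rho)$, and
\begin{equation}\label{WPhi}
 W(F,p)=\Phi\bigl((F\rho+p_\alpha)_{\rho,\alpha}\bigr)+\text{const}.
\end{equation}

A \emph{smooth family} is a family $Z(\lambda)$ of smooth states, jointly smooth in $(\lambda,x)$, with $\lambda$ in a compact box. For such a family, $D_\mu Z(x)$ is defined for all $x\in\R^3$ and is smooth in the real parameter $\ep$, including at $\ep=0$. For small $|\ep|$,
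\begin{equation}\label{sep}
 |D_{\rho,\alpha'}Z-D_{0,\alpha}Z|\ge c\jp{\rho}\qquad\text{if }(\rho,\alpha')\ne(0,\alpha),
\end{equation}
where $\jp\rho=(1+|\rho|^2)^{1/2}$. This follows from \eqref{bilip} for large $\rho$ and from admissibility for the remaining $\rho$. Under \eqref{sep}, every derivative of the $\rho$-th term of $\Phi$ is $O(\jp\rho^{-\infty})$. Polynomial factors in $\rho$ are thus harmless in all sums involving $\Phi$.

\subsection{The dynamical matrix}
For $\theta=(a,b)$ with $a,b_\alpha\in\mathbb{C}^3$ and $b_1=0$, define
\[
 d_\mu(\eta)\theta=\frac{e^{i\ep\eta\cdot\rho}-1}{\ep}a+e^{i\ep\eta\cdot\rho}b_\alpha,\qquad
 \beta(p,\xi)\theta=\sum_\alpha q_\alpha\Bigl(\frac{e^{-i\ep\xi\cdot p_\alpha}-1}{\ep}a+e^{-i\ep\xi\cdot p_\alpha}b_\alpha\Bigr).
\]
Let $\Pi(\xi)=\chi(\ep\xi)\,\xi\otimes\xi/|\xi|^2$, with $\Pi(0)=0$, and let $\varphi_\ep=G^\ep*\sigma_\ep$. Differentiating \eqref{Es} and \eqref{El} twice and using \eqref{neutral}, we obtain $\E_\ep''(Z)=H_0+H_1+H_2$, where
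\begin{align}
 H_0U&=\sum_{\mu,\nu}D_\mu^*\bigl(\Phi_{\mu\nu}(DZ)D_\nu U\bigr),\label{H0}\\
 \jp{H_1U,U}&=\frac1{|\Omega|}\sum_{\xi\in\Omega^*}j(\xi)^*\Pi(\xi)j(\xi),\qquad
 j(\xi)=\ep^3\sum_{x\in\Lambda}e^{-i\xi\cdot y(x)}\beta(p(x),\xi)U(x),\label{H1}\\
 \jp{H_2U,U}&=\ep^2\sum_{x\in\Lambda}\sum_\alpha q_\alpha\nabla^2\varphi_\ep(y+\ep p_\alpha)[u+\ep w_\alpha,u+\ep w_\alpha].\label{H2}
\end{align}
Note that $H_1\ge0$. For $\eta\in\R^3$ with $|\ep\eta|_\infty\le\pi$, and with $\xi=F^{-T}\eta$, put
\begin{equation}\label{h}
 h(F,p;\eta)=\sum_{\mu,\nu}d_\mu(\eta)^*\,\Phi_{\mu\nu}\bigl((F\rho+p_\alpha)_{\rho,\alpha}\bigr)\,d_\nu(\eta)
 +\frac{\beta(p,\xi)^*\Pi(\xi)\beta(p,\xi)}{\det F}.
\end{equation}
Write $|\theta|_\eta^2=|\eta|^2|a|^2+|b|^2$.

\begin{lem}\label{lem:symbol}
On compact sets of admissible pairs, uniformly in $\ep$ and $\eta\ne0$,
\begin{equation}\label{hbound}
 |\theta^*(\partial_{F,p}^k\partial_\eta^lh)\theta|\le C_k|\eta|^{-l}|\theta|_\eta^2\qquad(k\ge0,\ l=0,1).
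\end{equation}
A pair is stable if and only if, for some $\gamma'>0$,
\begin{equation}\label{hpos}
 \theta^*h\theta\ge\gamma'|\theta|_\eta^2\qquad\text{for all $\ep$, $\theta$ and $|\ep\eta|_\infty\le\pi$.}
\end{equation}
In that case $W_{pp}\ge\gamma'$. The stable pairs form an open set, and $\gamma'$ is uniform on its compact subsets.
\end{lem}

\begin{proof}
We have $|d_\mu\theta|\le C\jp\rho|\theta|_\eta$ and $|\beta\theta|\le C|\theta|_\eta$. Since $\ep|\eta|\le C$, derivatives in $(F,p)$ preserve these bounds and the bound on $\Pi$. A derivative in $\eta$ costs a factor $C/|\eta|$. This proves \eqref{hbound}.

Let $B=F$ and $Z=(Fx,p)$. The nonzero Fourier modes of $\sigma_\ep$ lie outside the support of $\chi(\ep\,\cdot)$, so $H_2=0$. Also $j(\xi)=\beta(p,\xi)\widehat U(F^T\xi)$. Thus $\E_\ep''$ is the Fourier multiplier $h$, and \eqref{stable} is equivalent to \eqref{hpos} for $\eta\in2\pi\Z^3$. Both sides of \eqref{hpos} depend only on $(\ep\eta,a/\ep,b)$, and they are continuous where $\ep\eta\ne0$. By density, \eqref{hpos} extends to all real $\eta$. At $\eta=0$ it says $W_{pp}\ge\gamma'$, by \eqref{WPhi}. The last assertion follows from \eqref{hbound} and the continuity of $W_{pp}$.
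\end{proof}

\subsection{An example}\label{sec:example}
Let $S=2$ and $(q_1,q_2)=(-q,q)$. With $F=\nabla_\ep y$, take the frame-indifferent potential
\[
 V=\tfrac14|F^TF-I|^2+\tfrac12|p_2-F\omega(F^TF)|^2,\qquad
 \omega(Q)=(\tfrac14+Q_{23},\tfrac14+Q_{13},\tfrac14+Q_{12}).
\]
For $q=0$, the Hessian at $(I,\omega(I))$ is
\[
 \tfrac12\|\nabla_\ep u+\nabla_\ep u^T\|^2+\|w-(\nabla_\ep u)\omega(I)-\omega'(\nabla_\ep u+\nabla_\ep u^T)\|^2 .
\]
By Parseval's identity the first term is at least $\|\nabla_\ep u\|^2$, so \eqref{stable} holds. The charges change $\theta^*h\theta$ by $O(q^2)|\theta|_\eta^2$. For small $q$, the implicit function theorem therefore gives a stable pair $(I,p)$ with $W_p=0$ and $p_2=\omega(I)+O(q^2)$.

The acoustic form of \eqref{PDE} at this equilibrium, for wave vector $\xi$ and displacement $a$, is
\[
 \min_{w\in\R^3}\Bigl\{W''[(a\otimes\xi,w),(a\otimes\xi,w)]+q^2\frac{(\xi\cdot(w-(\xi\cdot p_2)a))^2}{|\xi|^2}\Bigr\}.
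\]
The local Cauchy--Born model omits the second term. Take $\xi=(1,1,0)$ and $a=(0,0,1)$. With or without that term, the minimizer is $w=(\xi\cdot p_2)a+(1,1,0)+O(q^2)$. The two acoustic forms thus differ by $2q^2+O(q^4)$.

\section{Consistency}\label{sec:cons}

Throughout this section $Z(\lambda)$ is a smooth family, and all bounds are uniform in $\lambda$.

\begin{prop}\label{prop:cons}
There is an expression $\F(\ep,Z)$, defined for small real $\ep$, such that $\F(\ep,Z(\lambda))(x)$ is smooth in $(\ep,\lambda,x)$ and $\F(0,Z)=\E'(Z)$. For $\ep=1/n$,
\[
 \E_\ep'(Z(\lambda))=\F(\ep,Z(\lambda))+O(\ep^\infty)\qquad\text{on }\Lambda,
\]
and this relation may be differentiated in $\lambda$.
\end{prop}

The proof rests on a quadrature estimate.

\begin{lem}\label{lem:quad}
Let $\xi\in\Omega^*$ with $|\ep\xi|\le\kappa$, and let $\eta\in2\pi\Z^3$ with $|\ep\eta|_\infty\le\pi$. For $f\in C^\infty(\T^3)$ and every $L\ge4$,
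\[
 \Bigl|\ep^3\sum_{x\in\Lambda}e^{i(\eta\cdot x-\xi\cdot y(x))}f(x)-\int_{\T^3}e^{i(\eta\cdot x-\xi\cdot y(x))}f(x)\ud x\Bigr|\le C_L\ep^L\|f\|_{C^L}.
\]
\end{lem}

\begin{proof}
By Poisson summation, the difference is the sum over $k\in\Z^3\setminus\{0\}$ of the integrals with $\eta$ replaced by $\eta+2\pi k/\ep$. By \eqref{kappa}, the gradient of the phase has length at least
\[
 (2\pi|k|_\infty-\pi-1)/\ep\ge2|k|_\infty/\ep .
\]
Its higher derivatives are $O(1/\ep)$. Integrating by parts $L$ times bounds the $k$-th term by $C_L(\ep/|k|)^L\|f\|_{C^L}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
Step 1 (short range). Put $\tau_\mu(x)=\Phi_\mu(DZ(x))$. The components of the gradient of $\E^s_\ep$ are exactly
\[
 -\sum_{\mu=(\rho,\alpha)}\int_0^1(\rho\cdot\nabla)\tau_\mu(x-s\ep\rho)\ud s,\qquad
 \sum_\rho\tau_{\rho,\alpha}(x-\ep\rho)\quad(\alpha\ge2).
\]
By \eqref{sep} they are smooth in $(\ep,\lambda,x)$. By \eqref{WPhi} they equal $-\dv W_F$ and $W_{p_\alpha}$ at $\ep=0$.

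Step 2 (long range). The components of the gradient of $\E^l_\ep$ are
\begin{equation}\label{Fl}
 \frac1\ep\sum_\alpha q_\alpha\nabla\varphi_\ep(y+\ep p_\alpha),\qquad
 q_\alpha\nabla\varphi_\ep(y+\ep p_\alpha)\quad(\alpha\ge2).
\end{equation}
Let $\tilde\sigma_\ep$ be the density of the measure $\ep^{-1}\sum_\alpha q_\alpha(y+\ep p_\alpha)_\#\mathrm{d}x$ on $\Omega$. By \eqref{neutral} it is smooth across $\ep=0$, where it equals $\sigma$. Put $\tilde\varphi_\ep=G_B*\tilde\sigma_\ep$.

Apply Lemma \ref{lem:quad} with $\eta=0$ and $f=e^{-i\ep\xi\cdot p_\alpha}$. It shows that the Fourier coefficients of $\sigma_\ep$ and $\tilde\sigma_\ep$ with $|\ep\xi|\le\kappa$ differ by $O(\ep^\infty)$. There are $O(\ep^{-3})$ of them. Since $\tilde\sigma_\ep$ is bounded in $C^\infty$, removing the factor $\chi(\ep\xi)$ costs another $O(\ep^\infty)$. Hence
\begin{equation}\label{phieps}
 \varphi_\ep=\tilde\varphi_\ep+O(\ep^\infty)\qquad\text{in }C^\infty(\Omega).
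\end{equation}
Each $\lambda$-derivative multiplies the amplitudes by smooth factors of size $O(1/\ep)$, so \eqref{phieps} may be differentiated in $\lambda$.

Now replace $\varphi_\ep$ by $\tilde\varphi_\ep$ in \eqref{Fl}. By \eqref{neutral} the resulting expressions are smooth across $\ep=0$, with values $(\nabla^2\varphi)(y)P$ and $q_\alpha(\nabla\varphi)(y)$. Adding them to those of Step 1 defines $\F$, and \eqref{grad} gives $\F(0,Z)=\E'(Z)$.
\end{proof}

\section{Stability}\label{sec:stab}

In this section $Z(\lambda)$ is a smooth family of stable states. We write
\[
 \|U\|_1^2=\|u\|^2+\|\nabla_\ep u\|^2+\|w\|^2,\qquad
 |U|_\infty=\max_\Lambda(|\nabla_\ep u|+|w|)\le C\ep^{-3/2}\|U\|_1 .
\]

\subsection{The linearized lattice system}

\begin{prop}\label{prop:stab}
Let $H=\E_\ep''(Z(\lambda))$. There are $c_0,C_0>0$ such that, for small $\ep$ and all $\lambda$ and $U$,
\begin{gather}
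 |\jp{HU,U}|+|\jp{\partial_\lambda H\,U,U}|\le C_0\|U\|_1^2,\label{Hbdd}\\
 \jp{HU,U}\ge c_0\|U\|_1^2-C_0\|u\|^2 .\label{garding}
\end{gather}
\end{prop}

It is essential that the last term of \eqref{garding} does not contain $w$.

Frequencies $\eta$ now range over the group $2\pi\Z^3/2\pi n\Z^3$, represented by points with $|\ep\eta|_\infty\le\pi$. The length of a frequency, or of a difference of frequencies, is that of its representative. In particular $\ep\le C\jp\eta^{-1}$. Let $N_\eta(a,b)=(\jp\eta a,b)$, and put
\[
 v(\eta)=N_\eta\widehat U(\eta),\qquad
 \tilde h(x,\eta)=N_\eta^{-1}h(\nabla y(x),p(x);\eta)N_\eta^{-1}\quad(\eta\ne0),\qquad
 \tilde h(x,0)=I .
\]
Then $|v|_{\ell^2}$ is equivalent to $\|U\|_1$. The first term of \eqref{h} is periodic in $\eta$, and the second vanishes for $|\ep\eta|>1$. Lemma \ref{lem:symbol} therefore gives $\tilde h\ge2c_1>0$ and
\begin{equation}\label{htilde}
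 \tilde h(x,\eta)=O(1),\qquad
 \tilde h(x,\eta')-\tilde h(x,\eta)=O\bigl(\jp{\eta'-\eta}/\jp\eta\bigr),
\end{equation}
with all derivatives in $x$ and $\lambda$. For the second bound, use the mean value theorem if $|\eta'-\eta|\le|\eta|/2$, and the first bound otherwise.

\begin{lem}\label{lem:matrix}
We have $\jp{HU,U}=\sum_{\eta,\eta'}v(\eta')^*Q_{\eta'\eta}v(\eta)$, where
\begin{gather}
 Q_{\eta'\eta}=\ep^3\sum_{x\in\Lambda}e^{i(\eta-\eta')\cdot x}\tilde h(x,\eta)+O\bigl(\jp\eta^{-1}\jp{\eta-\eta'}^{-4}\bigr),\label{Q1}\\
 |Q_{\eta'\eta}|+|\partial_\lambda Q_{\eta'\eta}|\le C\jp{\eta-\eta'}^{-4}.\label{Q2}
\end{gather}
\end{lem}

\begin{proof}
We claim that on $\Lambda$, up to $O(\ep^\infty)$,
\begin{equation}\label{claim}
 H(e^{i\eta\cdot x}\theta)=e^{i\eta\cdot x}s(x,\eta)\theta,\qquad
 N_\eta^{-1}sN_\eta^{-1}=\tilde h+O(\jp\eta^{-1}),
\end{equation}
where $s$ is smooth in $x\in\T^3$ and the estimate holds with all derivatives in $x$ and $\lambda$. The claim implies the lemma. Indeed, summation by parts bounds the discrete Fourier coefficient of $f$ at frequency $\eta'-\eta$ by $C_L\jp{\eta-\eta'}^{-L}\|f\|_{C^L}$, and
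\[
 N_{\eta'}^{-1}N_\eta=I+O(\jp{\eta-\eta'}^2/\jp\eta).
\]
We prove \eqref{claim} by treating \eqref{H0}--\eqref{H2} in turn.

Step 1 ($H_0$). We have $D_\nu(e^{i\eta\cdot x}\theta)=e^{i\eta\cdot x}d_\nu(\eta)\theta$. For smooth $f$,
\[
 e^{-i\eta\cdot x}D_\mu^*(e^{i\eta\cdot x}f)=d_\mu(\eta)^*f+
 e^{-i\ep\eta\cdot\rho}\Bigl(\frac{f(x-\ep\rho)-f(x)}{\ep},\ f(x-\ep\rho)-f(x)\Bigr),
\]
where the second entry stands in the slot $w_\alpha$. After multiplication by $N_\eta^{-1}$, the last term is $O(|\rho|\jp\eta^{-1})\|f\|_{C^1}$. Moreover, $\Phi_{\mu\nu}(DZ(x))$ differs from its value at $\ep=0$ by $O(\ep)$, with rapid decay in the indices. So $H_0$ contributes the first term of \eqref{h}, with an error allowed by \eqref{claim}.

Step 2 ($H_1$). By \eqref{H1} and Lemma \ref{lem:quad}, $H_1$ acts on these plane waves, up to $O(\ep^\infty)$, as
\[
 U\longmapsto\frac1{|\Omega|}\sum_{\xi\in\Omega^*}\int_{\T^3}e^{i\xi\cdot(y(x)-y(x'))}\mathfrak a(x,x',\xi)U(x')\ud x',\qquad
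 \mathfrak a=\beta(p(x),\xi)^*\Pi(\xi)\beta(p(x'),\xi).
\]
Multiply $\mathfrak a$ by a fixed smooth cutoff that vanishes near $\xi=0$ and equals one outside a small ball. This does not change the operator. On the support of $\mathfrak a$ we have $\ep|\xi|\le\kappa$, and
\[
 \frac{e^{-i\ep\xi\cdot p_\alpha}-1}{\ep}=-i\xi\cdot p_\alpha\int_0^1e^{-is\ep\xi\cdot p_\alpha}\ud s .
\]
Hence the $uu$, the mixed and the $ww$ blocks of $\mathfrak a$ are bounded in the symbol classes $S^2_{1,0}$, $S^1_{1,0}$ and $S^0_{1,0}$, uniformly in $\ep$. The same holds for their $\lambda$-derivatives.

By Poisson summation, the operator acts on periodic $U$ as the oscillatory integral
\[
 (2\pi)^{-3}\iint_{\R^3\times\R^3}e^{i\xi\cdot(y(x)-y(x'))}\mathfrak a(x,x',\xi)U(x')\ud x'\ud\xi .
\]
Away from $x=x'$, its kernel is smooth and rapidly decaying uniformly in $\ep$, by \eqref{bilip} and integration by parts in $\xi$. That part contributes $O(\jp\eta^{-\infty})$ to $s$.

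Near the diagonal write $y(x)-y(x')=\bar F(x,x')(x-x')$, with $\bar F$ smooth and invertible and $\bar F(x,x)=\nabla y(x)$. The substitution $\xi=\bar F^{-T}\xi'$ gives the phase $\xi'\cdot(x-x')$ and the amplitude $\mathfrak a(x,x',\bar F^{-T}\xi')/\det\bar F$. This amplitude and its $\lambda$-derivatives are bounded in the same classes. We now use the standard reduction of amplitudes \cite[\S\S3--4]{Sh}: the symbol of a properly supported operator with amplitude in $S^k_{1,0}$ equals the amplitude at $x'=x$ modulo $S^{k-1}_{1,0}$, with bounds depending only on seminorms of the amplitude. This yields the second term of \eqref{h}, with an error allowed by \eqref{claim}.

Step 3 ($H_2$). This is a multiplication operator. By \eqref{phieps} and \eqref{neutral}, its $uu$ and mixed blocks are $O(1)$ and its $ww$ block is $O(\ep)$, with all derivatives. It is absorbed in the error of \eqref{claim}.
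\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
The bound \eqref{Hbdd} follows from \eqref{Q2} and Schur's test.

Step 1. The Hermitian matrix $\mathfrak b=(\tilde h-c_1)^{1/2}$ also satisfies \eqref{htilde}. Therefore
\[
 \mathfrak b(x,\eta')\mathfrak b(x,\eta)=\tilde h(x,\eta)-c_1+O(\jp{\eta-\eta'}/\jp\eta),
\]
with all $x$-derivatives. Expand the inequality $\|\sum_\eta e^{i\eta\cdot x}\mathfrak b(x,\eta)v(\eta)\|^2\ge0$ and compare with \eqref{Q1}. Schur's test gives
\begin{equation}\label{weakG}
 \jp{HU,U}\ge c_1|v|_{\ell^2}^2-C|v|_{\ell^2}\,|\jp\eta^{-1}v|_{\ell^2}.
\end{equation}

Step 2. Let $U=(0,w)$, where $w$ has only frequencies $|\eta|\le R$. Then
\[
 \|D_{\rho,\alpha}U-w_\alpha\|\le\ep R|\rho|\|w\|,
\]
so $\jp{H_0U,U}=\jp{W_{pp}w,w}+O(\ep(1+R))\|w\|^2$. Also $H_1\ge0$, and the $ww$ block of $H_2$ is $O(\ep)$. Hence
\begin{equation}\label{lowG}
 \jp{HU,U}\ge\bigl(\gamma'-C\ep(1+R)\bigr)\|w\|^2 .
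\end{equation}

Step 3. Suppose that \eqref{garding} fails. Then there are $\ep_k\to0$, $\lambda_k$ and $U_k=(u_k,w_k)$ with
\[
 |v_k|_{\ell^2}=1,\qquad \jp{HU_k,U_k}+k\|u_k\|^2\le1/k .
\]
By \eqref{Hbdd}, $\|u_k\|\to0$. Along a subsequence, $\widehat w_k(\eta)$ converges for each $\eta$ to a square-summable limit $\widehat w_\infty(\eta)$. Put
\[
 \vartheta(R)^2=\sum_{|\eta|>R}|\widehat w_\infty(\eta)|^2 .
\]
Fix $R\ge1$ and write $U_k=U_k^\flat+U_k^\sharp$, where $U_k^\flat$ consists of the modes of $w_k$ with $|\eta|\le R$. The corresponding sequences $v_k^\flat$ and $v_k^\sharp$ are orthogonal.

We apply \eqref{lowG} to $U_k^\flat$. We apply \eqref{weakG} to $U_k^\sharp$, for which $|\jp\eta^{-1}v_k^\sharp|_{\ell^2}\le\|u_k\|+1/R$. It remains to bound the cross term. The modes of $v_k^\sharp$ with $|\eta|\le2R$ have norm at most $\vartheta(R)+o(1)$. By \eqref{Q2}, the modes with $|\eta|>2R$ contribute at most $C/R$. Letting $k\to\infty$, we obtain
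\[
 0\ge\min(c_1,\gamma')-C/R-C\vartheta(R),
\]
with $C$ independent of $R$. This is false for large $R$.
\end{proof}

\subsection{Higher derivatives of the energy}
For the nonlinear terms a logarithmic loss is acceptable.

\begin{lem}\label{lem:multi}
There is $\delta_0>0$ such that, for small $\ep$, for $|U|_\infty\le\delta_0$ and for $k\ge2$,
\[
 |\E_\ep^{(k)}(Z(\lambda)+U)[U_1,\dots,U_k]|\le C_k|\log\ep|\,\|U_1\|_1\|U_2\|_1\prod_{l=3}^k|U_l|_\infty .
\]
\end{lem}

\begin{proof}
We have $|D_\mu U|\le C\jp\rho|U|_\infty$ and $\|D_\mu U\|\le C\jp\rho\|U\|_1$. For small $\delta_0$, the perturbed configuration thus satisfies \eqref{bilip} on the lattice and \eqref{sep}, and it stays in a compact subset of the domain of $V$. This proves the bound for $\E_\ep^s$.

Denote the perturbed configuration again by $(y,p)$. Using \eqref{neutral} in both cells, we find
\[
 \E_\ep^l=\frac{\ep^6}{2}\sum_{x,x'\in\Lambda}\Psi\bigl(y(x)-y(x'),p(x),p(x')\bigr),
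\]
where
\[
 \Psi(z,p,p')=-\sum_{\alpha,\alpha'}q_\alpha q_{\alpha'}\int_0^1\!\!\int_0^1\nabla^2G^\ep\bigl(z+\ep(sp_\alpha-s'p'_{\alpha'})\bigr)[p_\alpha,p'_{\alpha'}]\ud s\ud s' .
\]
A dyadic decomposition of the Fourier series gives
\[
 |\nabla^lG^\ep(z)|\le C_l\bigl(\ep+\operatorname{dist}(z,B\Z^3)\bigr)^{-1-l}.
\]
Represent $x-x'$ in $[-\frac12,\frac12]^3$. By \eqref{bilip}, a derivative of $\Psi$ containing $l$ derivatives in $z$ is $O((\ep+|x-x'|)^{-3-l})$. Each $z$-derivative is paired with a difference $u_i(x)-u_i(x')$. For fixed $x-x'$, that difference is at most $C|x-x'|\|U_i\|_1$ in $\|\cdot\|$, and at most $C|x-x'||U_i|_\infty$ pointwise. The Cauchy--Schwarz inequality and the bound
\[
 \ep^3\sum_{x\in\Lambda}(\ep+|x|)^{-3}\le C|\log\ep|
\]
finish the proof.
\end{proof}

\section{Local smooth solution and proof of Theorem \ref{thm:local}}\label{sec:local}

\subsection{The reduced operator}
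Take a smooth $U$ in \eqref{garding} and let $\ep\to0$. Proposition \ref{prop:cons}, applied to the family $Z+sU$, gives
\begin{equation}\label{contG}
 \int_{\T^3}\E''(Z)U\cdot U\ge c_0\bigl(\|u\|_{H^1}^2+\|w\|_{L^2}^2\bigr)-C_0\|u\|_{L^2}^2 ,
\end{equation}
uniformly on smooth families of stable states.

The linearized constraints in \eqref{Lag} have the form
\begin{equation}\label{constr}
 \HH_{pp}w+\HH_{pe}\nabla\zeta=f_1,\qquad \dv(\HH_{ep}w+\HH_{ee}\nabla\zeta)=\dv f_2 .
\end{equation}
Here $\HH_{pp}=W_{pp}>0$ and $\HH_{ee}<0$. Eliminating $w$ leaves a scalar elliptic equation for $\zeta$ with the positive matrix $\HH_{ep}\HH_{pp}^{-1}\HH_{pe}-\HH_{ee}$. So the solution map $(f_1,f_2)\mapsto(w,\nabla\zeta)$ is bounded on $L^2$. It is bounded on $H^1$ for Lipschitz $X$, and on every $H^s$ for smooth $X$.

Given $u$, choose $(w,\zeta)$ so that $\Xi=(\nabla u,w,\nabla\zeta)$ satisfies $(\HH''\Xi)_p=0$ and $\dv(\HH''\Xi)_e=0$. Put
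\[
 \A(X)u=-\dv(\HH''(X)\Xi)_F .
\]
Then $\int\A u\cdot u'=\int\HH''[\Xi,\Xi']$. Thus $\A(X):H^1\to H^{-1}$ is symmetric, and it is locally Lipschitz in $X\in L^\infty$. By \eqref{contHess} and \eqref{contG},
\begin{equation}\label{AG}
 \int\A(X)u\cdot u\ge c\|u\|_{H^1}^2-C\|u\|_{L^2}^2
\end{equation}
whenever $X$ comes from a smooth stable state. The same bound holds for all $X$ close to such a state in $L^\infty$.

\subsection{Local existence}
We use the energy method for quasilinear wave equations; compare \cite{HKM}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Step 1. By \eqref{constr} and the implicit function theorem, the constraints in \eqref{Lag} determine $X=X[y]\in H^3$ as a smooth function of $y$ in an $H^4$-ball $\mathcal B$ around $y^0$. Shrink $\mathcal B$ so that this function has bounded derivative, $(\nabla y,p)$ stays in a compact stable set, and \eqref{AG} holds. Then $X$ is bounded in $W^{1,\infty}$.

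If $y\in\mathcal B$ is smooth, so is $X$. Indeed, $p$ is locally a smooth function of $(\nabla y,\nabla\psi)$, so $\psi\in C^{2,1/2}$ solves a scalar quasilinear elliptic equation with smooth coefficients.

Step 2. Let $\partial^s$ be any spatial derivative of order $s\ge1$, and put
\[
 r=\partial^s(\HH'(X))-\HH''(X)\partial^sX .
\]
Each term of $r$ contains at least two differentiated factors of $X$. The Moser product inequalities give
\[
 \|r\|_{L^2}\le C_s\|X\|_{H^{s-1}},\qquad \|r\|_{H^1}\le C_s\|X\|_{H^s}.
\]
Differentiate the constraints. The $L^2$ bound for \eqref{constr} and induction on $s$ yield $\|X\|_{H^s}\le C_s(1+\|\nabla y\|_{H^s})$. The $H^1$ bound for \eqref{constr} then yields
\begin{equation}\label{comm}
 \|\partial^s\dv\HH_F(X)+\A(X)\partial^sy\|_{L^2}\le C_s(1+\|\nabla y\|_{H^s}).
\end{equation}

Step 3. Project $m\partial_t^2y=\dv\HH_F(X[y])$ and the periodic part of the data onto trigonometric polynomials of degree at most $k$. For the solution of this ODE, let
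\[
 E_s=m\|\partial_ty\|_{L^2}^2+\sum\Bigl(m\|\partial^l\partial_ty\|_{L^2}^2+\int\A(X)\partial^ly\cdot\partial^ly+C\|\partial^ly\|_{L^2}^2\Bigr),
\]
the sum being over spatial derivatives of order $1\le l\le s$. By \eqref{AG}, $E_s$ is equivalent to $\|\partial_ty\|_{H^s}^2+\|\nabla y\|_{H^s}^2$. Since $\|\partial_tX\|_{L^\infty}\le C\|\partial_ty\|_{H^4}$, the estimate \eqref{comm} gives
\[
 E_s'\le C_s(1+\|\partial_ty\|_{H^4})(1+E_s)
\]
as long as $y\in\mathcal B$. For $s=4$ this provides a time $T>0$, independent of large $k$, on which $E_4$ is bounded and $y$ stays in $\mathcal B$. Every $E_s$ is then bounded on $[0,T]$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution that is smooth in $x$. The equation shows that it is smooth in $t$ as well.
\end{proof}

\subsection{The linearized continuum system}

\begin{prop}\label{prop:lin}
Let $Z_0$ be a smooth stable solution on $[0,T]$. For every smooth periodic $f$, there is a smooth $U=(u,w)$ on $[0,T]\times\T^3$ with
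\[
 M_0\partial_t^2U+\E''(Z_0)U=f,\qquad u(0)=\partial_tu(0)=0 .
\]
\end{prop}

\begin{proof}
By \eqref{contHess} and \eqref{constr}, we can eliminate $(w,\zeta)$. This leaves
\[
 m\partial_t^2u+\A(X(t))u=\tilde f
\]
with smooth $\tilde f$. The bound \eqref{AG} is uniform on $[0,T]$. Differentiating \eqref{constr} gives $\|[\partial^s,\A]u\|_{L^2}\le C_s\|u\|_{H^{s+1}}$. The Galerkin energies of Step 3 above, formed with $u$, therefore satisfy $E_s'\le C_s(1+E_s)$ on all of $[0,T]$. We pass to the limit as before and recover $w$ from \eqref{constr}.
\end{proof}

\section{Convergence and proof of Theorem \ref{thm:main}}\label{sec:conv}

\subsection{Approximate solutions of high order}

\begin{prop}\label{prop:app}
There are smooth periodic $Z_j$, $j\ge1$, with $y^{(j)}=\partial_ty^{(j)}=0$ at $t=0$, such that for every $K\ge0$,
\[
 M_\ep\partial_t^2Z^{[K]}+\E_\ep'(Z^{[K]})=O(\ep^{K+1})\qquad\text{uniformly on }[0,T]\times\Lambda .
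\]
\end{prop}

\begin{proof}
For $\ep$ near $0$, the states $Z^{[K]}$ form a smooth stable family with parameter $(t,\ep)$. By Proposition \ref{prop:cons}, it suffices to prove the bound for
\[
 R_K=M_\ep\partial_t^2Z^{[K]}+\F(\ep,Z^{[K]}),
\]
which is smooth in $(\ep,t,x)$. We have $R_0=O(\ep)$ because $Z_0$ solves \eqref{PDE}. Suppose that $R_{K-1}=\ep^Kf+O(\ep^{K+1})$ with smooth $f$. Taylor's formula gives
\[
 R_K=\ep^K\bigl(f+M_0\partial_t^2Z_K+\E''(Z_0)Z_K\bigr)+O(\ep^{K+1}).
\]
Proposition \ref{prop:lin} provides a $Z_K$ for which the bracket vanishes.
\end{proof}

\subsection{Convergence of the lattice motion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\bar Z=Z^{[K+1]}$, $U=Z-\bar Z$ and $H(t)=\E_\ep''(\bar Z(t))$. Let $R=O(\ep^{K+2})$ be the residual of $\bar Z$ from Proposition \ref{prop:app}. Initially $\tn{U(0)}\le\delta+C\ep^{K+1}$.

Step 1. Consider an interval on which the solution exists and
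\begin{equation}\label{apriori}
 |U|_\infty\le\delta_1/|\log\ep| ,
\end{equation}
where $\delta_1\le\delta_0$ is a small constant. Define
\[
 e=\tfrac12\jp{M_\ep\partial_tU,\partial_tU}+\E_\ep(\bar Z+U)-\E_\ep(\bar Z)-\jp{\E_\ep'(\bar Z),U}+C_0\|u\|^2 .
\]
The first term is equivalent to $\|\partial_tu\|^2+\ep^2\|\partial_tw\|^2$. By Lemma \ref{lem:multi} with $k=3$, the next three terms sum to
\[
 \tfrac12\jp{HU,U}+O(\delta_1)\|U\|_1^2 .
\]
By Proposition \ref{prop:stab}, we can fix $\delta_1$ so that $e$ is equivalent to $\tn U^2$, uniformly in $\ep$.

Differentiating $e$ and using the equations for $Z$ and $\bar Z$, we get
\[
 e'=-\jp{R,\partial_tU}+2C_0\jp{u,\partial_tu}
 +\int_0^1(1-s)\,\E_\ep'''(\bar Z+sU)[U,U,\partial_t\bar Z]\ud s .
\]
Since $\|\partial_tU\|\le C\ep^{-1}e^{1/2}$, the first term is at most $C\ep^{K+1}e^{1/2}$. The second is at most $Ce$. For the third, \eqref{Hbdd} gives
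\[
 \E_\ep'''(\bar Z)[U,U,\partial_t\bar Z]=\jp{\partial_tH\,U,U}=O(\|U\|_1^2).
\]
By Lemma \ref{lem:multi} with $k=4$ and by \eqref{apriori}, replacing $\bar Z$ by $\bar Z+sU$ in the base point changes this by at most $C|\log\ep|\,|U|_\infty\|U\|_1^2\le C\|U\|_1^2$. Thus $e'\le Ce+C\ep^{2K+2}$, and Gr\"onwall's inequality gives
\begin{equation}\label{Uest}
 \tn{U(t)}\le C(\delta+\ep^{K+1}).
\end{equation}

Step 2. We justify \eqref{apriori}. At $t=0$, and at every time at which \eqref{Uest} holds, \eqref{data} and $K\ge1$ give
\[
 |U|_\infty\le C\ep^{-3/2}(\delta+\ep^{K+1})\le\frac{Cc}{|\log\ep|}+C\ep^{1/2}.
\]
This is at most $\delta_1/(2|\log\ep|)$ if $c$ and $\ep_0$ are small. Under \eqref{apriori} and \eqref{Uest}, the ions stay apart and the solution stays in a compact subset of the domain of \eqref{ODE}. By continuity, the solution exists and satisfies both bounds on $[0,T]$.

Step 3. Since $\bar Z-Z^{[K]}=O(\ep^{K+1})$ and $\bar Z-Z_0=O(\ep)$ with all derivatives, \eqref{Uest} implies \eqref{mainest}. If $K\ge2$ and $\delta\le\ep^{5/2}$, then $\tn U\le C\ep^{5/2}$. The inequality $\max_\Lambda|f|\le\ep^{-3/2}\|f\|$ gives the last assertion.
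\end{proof}

\subsection{Unstable crystals}\label{sec:unstable}
Let $(F,p)$ be admissible with $W_p=0$, and let $B=F$. Then $Z_0=(Fx,p)$ is an equilibrium of \eqref{ODE} for every $n$. Suppose that the form in \eqref{stable} has a negative direction for some $n=n_0$. The unstable manifold theorem gives a solution $Z_0+(u,w)$, defined for $t\le0$, that tends exponentially to $Z_0$ as $t\to-\infty$ and has $(\nabla_\ep u,w)\ne0$ at $t=0$.

The Green function satisfies
\[
 \sum_{l\in(\Z/k\Z)^3}G_F(z+Fl/k)=kG_F(kz).
\]
Therefore $Z_0+(k^{-1}u,w)(k(t-T),kx)$ solves \eqref{ODE} for $n=kn_0$. Its distance from $Z_0$ in the energy norm is $O(e^{-cT/\ep})$ at $t=0$, and it is bounded below at $t=T$. So the conclusion of Theorem \ref{thm:main} fails for such a crystal.

\begin{thebibliography}{99}

\bibitem{BLL} X. Blanc, C. Le Bris and P.-L. Lions, \emph{From molecular models to continuum mechanics}, Arch. Ration. Mech. Anal. 164 (2002).

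\bibitem{BH} M. Born and K. Huang, \emph{Dynamical Theory of Crystal Lattices}, Oxford University Press, 1954.

\bibitem{Br} J. Braun, \emph{Connecting atomistic and continuous models of elastodynamics}, Arch. Ration. Mech. Anal. 224 (2017).

\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. 70 (1979).

\bibitem{EL} W. E and J. Lu, \emph{The Kohn--Sham equation for deformed crystals}, Mem. Amer. Math. Soc. 221 (2013).

\bibitem{EM1} W. E and P. Ming, \emph{Cauchy--Born rule and the stability of crystalline solids: static problems}, Arch. Ration. Mech. Anal. 183 (2007).

\bibitem{EM2} W. E and P. Ming, \emph{Cauchy--Born rule and the stability of crystalline solids: dynamic problems}, Acta Math. Appl. Sin. Engl. Ser. 23 (2007).

\bibitem{Ew} P. P. Ewald, \emph{Die Berechnung optischer und elektrostatischer Gitterpotentiale}, Ann. Phys. 369 (1921).

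\bibitem{GLL} Y. Gao, J.-G. Liu and J. Lu, \emph{Continuum limit of a mesoscopic model with elasticity of step motion on vicinal surfaces}, J. Nonlinear Sci. 27 (2017).

\bibitem{HL} T. Y. Hou and J. Lowengrub, \emph{Convergence of the point vortex method for the 3-D Euler equations}, Comm. Pure Appl. Math. 43 (1990).

\bibitem{HO} T. Hudson and C. Ortner, \emph{On the stability of Bravais lattices and their Cauchy--Born approximations}, ESAIM Math. Model. Numer. Anal. 46 (2012).

\bibitem{HKM} T. J. R. Hughes, T. Kato and J. E. Marsden, \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch. Ration. Mech. Anal. 63 (1977).

\bibitem{JM} R. D. James and S. M\"uller, \emph{Internal variables and fine-scale oscillations in micromagnetics}, Contin. Mech. Thermodyn. 6 (1994).

\bibitem{MD} J. Marshall and K. Dayal, \emph{Atomistic-to-continuum multiscale modeling with long-range electrostatic interactions in ionic solids}, J. Mech. Phys. Solids 62 (2014).

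\bibitem{OT} C. Ortner and F. Theil, \emph{Justification of the Cauchy--Born approximation of elastodynamics}, Arch. Ration. Mech. Anal. 207 (2013).

\bibitem{SS} A. Schl\"omerkemper and B. Schmidt, \emph{Discrete-to-continuum limit of magnetic forces: dependence on the distance between bodies}, Arch. Ration. Mech. Anal. 192 (2009).

\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{St} G. Strang, \emph{Accurate partial difference methods. II. Non-linear problems}, Numer. Math. 6 (1964).

\bibitem{To} R. A. Toupin, \emph{The elastic dielectric}, J. Rational Mech. Anal. 5 (1956).

\end{thebibliography}

\end{document}
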